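\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Mod}{\mathsf{M}}
\newcommand{\os}{\omega^{\ast}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bj}{\mathbf{j}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}

\title{Sharp local approximation rates for the fully discrete\\ multiscale spectral generalized FEM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the local approximation errors of the fully discrete multiscale spectral generalized finite element method for elliptic problems with measurable coefficients of contrast $\Lambda$ in dimensions $d=2,3$. With $n$ local basis functions and oversampling ratio $H^{\ast}/H$, the errors are proved to decay like $\exp(-c\Lambda^{-1/2}n^{1/(d-1)}\log(H^{\ast}/H))$ on every shape-regular mesh, without any condition on the mesh size. The exponent is of optimal order in all three parameters. As the mesh is refined, the worst-case $n$-widths over all coefficients converge to those of the continuous problem, for which we find the best constant. In two dimensions it is $1/2$, and for simply connected subdomains the worst-case widths are given by a closed formula in the conformal modulus, up to a bounded factor in general and exactly for large contrast. In three dimensions, the best constant valid for all oversampling ratios is $2/3$ for every $\Lambda>1$.
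\end{abstract}

\section{Introduction}
Elliptic equations whose coefficients vary on many scales are costly to solve on a mesh that resolves every scale. Multiscale methods, such as the multiscale finite element method \cite{HW} and the localized orthogonal decomposition \cite{MP}, replace the fine finite element (FE) space by a much smaller space adapted to the coefficient. The multiscale spectral generalized finite element method (MS-GFEM) of Babu\v{s}ka and Lipton \cite{BL} builds this space from eigenproblems for $A$-harmonic functions on oversampling domains $\os\supset\omega$. Its error is governed by the Kolmogorov $n$-width of the restriction from $\os$ to $\omega$, which in the variant of \cite{MSD} is followed by multiplication with a partition of unity function.

The decay rate proved in \cite{BL,MSD} is $\exp(-n^{1/(d+1)-\epsilon})$. Ma and Scheichl \cite{MS} obtained the same rate for the fully discrete method, in which the eigenproblems are solved by finite elements, provided that the mesh size $h$ is small depending on $n$. Ma \cite{Ma} raised the exponent to $1/d$, in the continuous and in the discrete setting, and conjectured that it should be $1/(d-1)$. For the continuous problem this has recently been confirmed. Hauck, Ma and Peterseim \cite{HMP}, who also report an earlier proof by Jin, bound the $n$-width for concentric cubes of size ratio $3$ by
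\begin{equation}\label{eq:hmp}
\exp\big(-c_0\Lambda^{-1/2}(n+1)^{1/(d-1)}\big),\qquad c_0=\big(128(1+\pi^{-1})\big)^{-1}\approx0.006,
\end{equation}
where $\Lambda$ is the contrast of the coefficient. Their proof compares determinants of energy Gram matrices across thin layers, an idea of Li and Wang \cite{LW}.

Two questions remain. First, \eqref{eq:hmp} does not apply to the method that is actually computed. Discrete $A$-harmonic functions are not $A$-harmonic, and the discrete Caccioppoli inequality used in \cite{MS} requires the mesh to resolve the layers, whose width tends to zero as $n$ grows. Second, \eqref{eq:hmp} does not give the true rate. The constant in the exponent matters, since the number of basis functions needed for a given accuracy is proportional to $c_0^{1-d}$.

In this paper we address both questions. Theorem~\ref{thm:main} gives the exponent $1/(d-1)$ for the fully discrete method on every shape-regular mesh, however coarse or graded, for subdomains of any shape and for mixed boundary conditions. The exponent is also of optimal order in the contrast and in the oversampling size. The proof uses the determinant argument of \cite{LW,HMP}. The new ingredient is a Caccioppoli-type inequality for layers that the mesh does not resolve.

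We then determine the best constants. Let $\Sigma_n$ be the supremum, over all coefficients of contrast $\Lambda$, of the $n$-th singular value of the continuous restriction operator, that is, of its $(n-1)$-width. Theorem~\ref{thm:limit} shows that $\Sigma_n$ is the limit of its discrete counterpart as $h\to0$. With $\Mod$ the conformal modulus of the pair $(\omega,\os)$, we prove
\begin{equation}\label{eq:intro}
\Sigma_n\le\exp\Big(-\Big\lceil\frac n2\Big\rceil\frac{\Mod}{\sqrt\Lambda}\Big)\quad(d=2),\qquad
\Sigma_n\le\exp\Big(-\Big(\frac23-o(1)\Big)\sqrt n\,\frac{\Mod}{\sqrt\Lambda}\Big)\quad(d=3).
\end{equation}
The first bound holds for all simply connected Lipschitz pairs. It is sharp up to a factor independent of $n$ and $\Lambda$, and it is an equality once $\Lambda$ is large (Theorem~\ref{thm:2d}). In the second, the term $o(1)$ is absent for concentric balls, and for no $\Lambda>1$ can $2/3$ be replaced by a larger constant valid for all radii (Theorems~\ref{thm:3d} and~\ref{thm:3dlow}). For the cubes of \cite{HMP}, these results replace $c_0$ by $0.376$ if $d=2$ and by $0.366$ if $d=3$.

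The bounds \eqref{eq:intro} have several precedents. For $n=1$ and concentric discs, the planar one is the energy decay estimate of Piccinini and Spagnolo \cite{PS}. For holomorphic functions, the link between widths and capacity is classical \cite{Wi}, as is the use of Borsuk's theorem \cite{FM}. The three-dimensional bound refines the trace inequality of \cite{LW}, which leads to $\Lambda^{-1}$ in place of $\Lambda^{-1/2}$. To prove it optimal, we make solutions pass cyclically through different spherical harmonics, with exactly tuned transitions. This mechanism appears in the recent counterexample \cite{OA1} to Yau's dimension comparison for harmonic functions. The nearly Euclidean metrics on $\R^3$ announced in \cite{OA2} correspond to the limit $\Lambda\to1$ of Theorem~\ref{thm:3dlow}. Our proof covers each fixed $\Lambda>1$ and uses no result of these papers.

Section~\ref{sec:2} recalls the discrete MS-GFEM, and Section~\ref{sec:3} provides the tools for its analysis. Section~\ref{sec:4} contains the decay estimate and the limit $h\to0$. The optimal constants are derived in Section~\ref{sec:5}, and Section~\ref{sec:6} states what is left open.

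\section{Problem formulation and the discrete MS-GFEM}\label{sec:2}
\subsection{Problem formulation}
Let $\Omega\subset\R^d$, $d=2,3$, be a bounded Lipschitz polygon or polyhedron, with boundary divided into a nonempty Dirichlet part $\partial\Omega_D$ and a Neumann part. Let $A$ be a measurable symmetric matrix field with
\begin{equation}\label{eq:ell}
\alpha|\xi|^2\le A(x)\xi\cdot\xi\le\beta|\xi|^2\quad\forall\xi\in\R^d,\qquad \alpha>0,\qquad\Lambda:=\beta/\alpha .
\end{equation}
We write $a_D(u,v)=\int_DA\nabla u\cdot\nabla v$ and $\|u\|_{a,D}=a_D(u,u)^{1/2}$, and omit $D$ if $D=\Omega$. Let $H^1_D(\Omega)$ consist of the functions in $H^1(\Omega)$ that vanish on $\partial\Omega_D$. Given a bounded functional $F$, the exact solution $u^e\in H^1_D(\Omega)$ satisfies $a(u^e,v)=F(v)$ for all $v\in H^1_D(\Omega)$. Inhomogeneous Dirichlet data lead to the same local eigenproblems \cite{MS}.

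Let $\tau_h$ be a conforming shape-regular mesh of simplices or boxes $K$, of diameters $h_K\le h$, that resolves $\partial\Omega_D$. Let $V_h$ be the Lagrange FE space of a fixed degree $p\ge1$, let $I_h$ be the nodal interpolant, and let $u^e_h$ be the Galerkin approximation of $u^e$ in $V_h\cap H^1_D(\Omega)$. The mesh need not be quasi-uniform, and it need not resolve $A$.

\subsection{Local approximation spaces and their widths}
Let $\{\omega_i\}$ be a finite open cover of $\Omega$, and let $\{\chi_i\}$ be a Lipschitz partition of unity with $0\le\chi_i\le1$, $\chi_i\not\equiv0$, $\chi_i=0$ in $\Omega\setminus\omega_i$, and $|\nabla\chi_i|\le C_1/\diam(\omega_i)$. Each oversampling domain $\os_i\supset\omega_i$ is connected, differs from $\Omega$, and is the interior of a union of elements. Every point lies in at most $\kappa$ of the $\omega_i$ and in at most $\kappa^{\ast}$ of the $\os_i$.

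We drop the index $i$ when a single subdomain is considered. Let $V_{h,D}(\os)$ be the space of FE functions on $\os$ that vanish on $\partial\os\cap\partial\Omega_D$, and $V_{h,DI}(\os)$ the subspace of those that also vanish on $\partial\os\cap\Omega$. The discrete $A$-harmonic space is
\[
W_h(\os)=\{u\in V_{h,D}(\os):\ a_{\os}(u,v)=0\ \ \forall v\in V_{h,DI}(\os)\}.
\]
The local approximation space is spanned by the first $n$ eigenfunctions $\phi\in W_h(\os)$ of
\begin{equation}\label{eq:evp}
a_{\os}(\phi,v)=\lambda_h\,a_\omega(\chi\phi,\chi v)\quad\forall v\in W_h(\os).
\end{equation}
The eigenvalues $\lambda_{h,k}\in[0,\infty]$ are listed in increasing order, with $\lambda_{h,k}=\infty$ for $k>\dim W_h(\os)$. The local particular function is the Galerkin solution in $V_{h,DI}(\os)$. The MS-GFEM approximation $u_h^G$ is the Galerkin solution in the affine space obtained by gluing the particular functions and the local spaces with the $\chi_i$.

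\begin{theorem}[{\cite[Section 3]{MS}}]\label{thm:ms}
If $n_i$ eigenfunctions are used on $\omega_i$, then
\[
\|u^e-u_h^G\|_a\le\|u^e-u_h^e\|_a+\sqrt{\kappa\kappa^{\ast}}\,\big(\max_i\lambda_{h,n_i+1}^{-1/2}\big)\|u_h^e\|_a .
\]
\end{theorem}
The proof in \cite{MS} is written for $p=1$ but does not use the degree. We shall bound the eigenvalues through the singular values of the restriction to an open set $D\subset\os$,
\begin{equation}\label{eq:sigma}
\sigma_{h,n}(D,\os)=\sup_{\dim X=n}\ \min_{0\ne u\in X}\frac{\|u\|_{a,D}}{\|u\|_{a,\os}} .
\end{equation}
Here $X$ runs over the subspaces of $W_h(\os)$ that contain no nonzero constant, and $\sigma_{h,n}=0$ if there is none. The $n$-width of the restriction operator is $\sigma_{h,n+1}$.

\section{Caccioppoli-type inequalities on unresolved layers}\label{sec:3}
In this section and in Section~\ref{sec:41}, $C$ and $c$ are positive constants that depend only on $\Omega$, $p$ and the shape regularity of the mesh. For $D\subset\Omega$ we put $D^\delta=\{x\in\Omega:\dist(x,D)<\delta\}$.

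Since $\Omega$ is a Lipschitz domain, there is $C_\Omega\ge1$ such that the sets $\Omega(x,r)=\Omega\cap B(x,r)$, with $x\in\Omega$ and $0<r\le\diam\Omega$, satisfy
\begin{equation}\label{eq:P}
|\Omega(x,r)|\ge r^d/C_\Omega,\qquad
\|u\|_{L^2(\Omega(x,r))}\le C_\Omega r\|\nabla u\|_{L^2(\Omega(x,C_\Omega r))}\quad\text{if }\int_{\Omega(x,r)}u=0 .
\end{equation}
For small $r$ this follows by flattening the boundary, and otherwise from the Poincar\'e inequality on $\Omega$.

\begin{lemma}\label{lem:poinc}
Let $Z\subset\Omega$ and $0<r\le\diam\Omega$, and let $S\subset\Omega$ be an open set containing $Z^{C_\Omega r}$. Then $\|u\|_{L^2(Z)}\le Cr\|\nabla u\|_{L^2(S)}$ on a subspace of $H^1(S)$ of codimension at most $C|S|r^{-d}$.
\end{lemma}
\begin{proof}
Take a maximal $r$-separated set $\{x_k\}\subset Z$. The sets $\Omega(x_k,r/2)\subset S$ are disjoint, so there are at most $C|S|r^{-d}$ points. The sets $\Omega(x_k,r)$ cover $Z$, and the sets $\Omega(x_k,C_\Omega r)\subset S$ have bounded overlap. Require $u$ to have mean zero on each $\Omega(x_k,r)$, and sum the squares of \eqref{eq:P}.
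\end{proof}

The next lemma assumes no relation between the mesh and the width of the layer. Elements that are too large for the layer are few, so we can afford to make $u$ vanish on them.

\begin{lemma}\label{lem:layer}
Let $D\ne\emptyset$ be open with $D^\delta\subset\os$, and put $S=D^\delta\setminus\overline D$. On a subspace of $W_h(\os)$ of codimension at most $C|S|\delta^{-d}$,
\begin{equation}\label{eq:layer}
\|u\|_{a,D}^2\le C\sqrt\Lambda\,\|u\|_{a,S}^2 .
\end{equation}
If $D=\omega$, then after imposing one more linear condition we also have
\begin{equation}\label{eq:chi}
\|\chi u\|_{a,\omega}\le(1+CC_1\sqrt\Lambda)\|u\|_{a,\omega^\delta}.
\end{equation}
\end{lemma}
\begin{proof}
Since $\os\ne\Omega$, we have $\delta\le\diam\Omega$. Put $\varphi=\dist(\cdot,D)$, $r=\delta/(2C_\Omega+6)$ and $Z=\{x\in\Omega:|\varphi(x)-\delta/2|\le2r\}$, so that $Z^{C_\Omega r}\subset S$. Let $\eta$ equal $1$ for $\varphi\le\delta/2$, vanish for $\varphi\ge\delta/2+r$, and be affine in $\varphi$ in between. Then $|\nabla\eta|\le1/r$, and $\eta$ vanishes on all elements outside $\os$.

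Call an element $K$ \emph{cut} if $\eta$ is neither identically $0$ nor identically $1$ on $K$. Such an element contains a point $x_K$ with $0<\eta(x_K)<1$. If $h_K\le r$, then $K\subset Z$ up to a null set. If $h_K>r$, the same is true of $x_K+(r/h_K)(K-x_K)\subset K$, which has measure $(r/h_K)^d|K|\ge cr^d$. Hence at most $C|S|r^{-d}$ cut elements have $h_K>r$. We require $u$ to vanish on these elements and to lie in the subspace of Lemma~\ref{lem:poinc}. This amounts to at most $C|S|\delta^{-d}$ conditions.

The function $v=I_h(\eta u)$ belongs to $V_{h,DI}(\os)$. On a cut element with $h_K\le r$, write $v=\eta(x_K)u+I_h((\eta-\eta(x_K))u)$. Since $|\eta-\eta(x_K)|\le h_K/r$ on $K$, the inverse inequality gives
\begin{equation}\label{eq:elem}
\|\nabla v\|_{L^2(K)}\le\|\nabla u\|_{L^2(K)}+Cr^{-1}\|u\|_{L^2(K)} .
\end{equation}
Up to a null set, $D$ is covered by elements with $\eta\equiv1$, on which $v=u$, and by large cut elements, on which $u=0$. Therefore $a_{\os}(u,v)=0$ implies
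\[
\|u\|_{a,D}^2\le\sum_{\eta|_K\equiv1}\|u\|_{a,K}^2=-\sum_{K\text{ cut},\ h_K\le r}a_K(u,v)
\le C\sqrt\beta\,\|u\|_{a,S}\big(\|\nabla u\|_{L^2(Z)}+r^{-1}\|u\|_{L^2(Z)}\big).
\]
By Lemma~\ref{lem:poinc}, the last bracket is at most $C\alpha^{-1/2}\|u\|_{a,S}$. This proves \eqref{eq:layer}.

Now let $D=\omega$. The zero extension of $\eta u$ lies in $H^1(\Omega)$, and Lemma~\ref{lem:poinc} gives $\|\nabla(\eta u)\|_{L^2(\Omega)}\le C\|\nabla u\|_{L^2(\omega^\delta)}$. Fix $x_0\in\omega$ and require $\eta u$ to have mean zero on $\Omega(x_0,\diam\omega)\supset\omega$. Then \eqref{eq:P} yields $\|u\|_{L^2(\omega)}\le C\diam(\omega)\|\nabla u\|_{L^2(\omega^\delta)}$. Inserting this into $\|\chi u\|_{a,\omega}\le\|u\|_{a,\omega}+\sqrt\beta\|\nabla\chi\|_{L^\infty}\|u\|_{L^2(\omega)}$ gives \eqref{eq:chi}.
\end{proof}

We combine the layers through determinants, following \cite{LW,HMP}. For functions $u_1,\dots,u_n$, let $\cG(D)=(a_D(u_i,u_j))_{i,j=1}^n$.

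\begin{lemma}\label{lem:det}
Let $D\ne\emptyset$ be open with $D^\delta\subset\os$ and $|D^\delta\setminus D|\le\nu\delta^d$. If $n\ge C\nu$, then for all $u_1,\dots,u_n\in W_h(\os)$,
\[
\det\cG(D)\le\exp\big(-cn\Lambda^{-1/2}(n/\nu)^{1/(d-1)}\big)\det\cG(D^\delta).
\]
\end{lemma}
\begin{proof}
We may assume that $\cG(D)$ is positive definite. For an integer $L\ge1$, put $D_0=D$ and $D_k=D^{k\delta/L}$, so that $(D_{k-1})^{\delta/L}\subset D_k$. By \eqref{eq:layer}, we have $\|u\|_{a,D_{k-1}}^2\le\vartheta\|u\|_{a,D_k}^2$ with $\vartheta=e^{-c/\sqrt\Lambda}$, on a subspace of codimension $m_k\le C_2|D_k\setminus D_{k-1}|(L/\delta)^d$. Thus all eigenvalues of $\cG(D_k)^{-1}\cG(D_{k-1})$ are at most $1$, and at least $n-m_k$ of them are at most $\vartheta$. Since $\sum_km_k\le C_2\nu L^d$, we obtain
\[
\det\cG(D)\le\vartheta^{\,nL-C_2\nu L^d}\det\cG(D^\delta).
\]
For $n\ge2C_2\nu$, take $L=\lfloor(n/(2C_2\nu))^{1/(d-1)}\rfloor\ge1$. The exponent of $\vartheta$ is then at least $nL/2$.
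\end{proof}

\section{Convergence analysis}\label{sec:4}
\subsection{Exponential decay on arbitrary shape-regular meshes}\label{sec:41}
We measure the oversampling by a number $\m>0$, in either of two settings.
\begin{itemize}
\item[(G1)] The set $\omega$ is arbitrary, $\omega^\delta\subset\os$, and $\m=(\delta^d/|\omega^\delta\setminus\omega|)^{1/(d-1)}$.
\item[(G2)] We have $\omega=\Omega\cap Q_H$ and $\os\supset\Omega\cap Q_{H^{\ast}}$, where $Q_H$ and $Q_{H^{\ast}}$ are concentric open cubes of side lengths $H<H^{\ast}$, and $\m=\log(H^{\ast}/H)$.
\end{itemize}

\begin{theorem}\label{thm:main}
Assume {\rm(G1)} or {\rm(G2)}. There are $C,c>0$, depending only on $\Omega$, $p$ and the shape regularity of the mesh, such that for all $n\ge C(1+\m^{1-d})$,
\begin{equation}\label{eq:main}
\lambda_{h,n+1}^{-1/2}\le(1+CC_1\sqrt\Lambda)\exp\Big(-\frac{c\,\m}{\sqrt\Lambda}\,n^{1/(d-1)}\Big).
\end{equation}
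The same bound, without the prefactor, holds for $\sigma_{h,n}(\omega,\os)$.
\end{theorem}
\begin{proof}
We first choose open sets $\omega=D_0\subset\dots\subset D_{J+1}\subset\os$ and numbers $\delta_j>0$ such that, for $0\le j\le J$,
\[
(D_j)^{\delta_j}\subset D_{j+1},\qquad|D_{j+1}\setminus D_j|\le\nu\delta_j^d,\qquad\nu=C(J/\m)^{d-1}.
\]
Under (G1), take $J=1$, $D_1=\omega^{\delta/2}$, $D_2=\omega^\delta$ and $\delta_j=\delta/2$. Under (G2), take $J=\lceil\m\rceil$, $t=e^{\m/(J+1)}\le e$, $D_j=\Omega\cap Q_{Ht^j}$ and $\delta_j=Ht^j(t-1)/2$. Then
\[
|D_{j+1}\setminus D_j|\,\delta_j^{-d}\le2^d(t^d-1)(t-1)^{-d}\le C(\log t)^{1-d},
\]
as required. In both cases $\nu\le C(1+\m^{1-d})$.

Let $k=\lceil n/2\rceil$ and $\sigma=\sigma_{h,k}(D_1,\os)$. If $\sigma>0$, choose an $a_{\os}$-orthonormal basis of an optimal space in \eqref{eq:sigma}. Then $\det\cG(D_1)\ge\sigma^{2k}$ and $\det\cG(D_{J+1})\le1$. Applying Lemma~\ref{lem:det} to $D_1,\dots,D_J$ gives
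\[
\sigma\le\exp\big(-cJ\Lambda^{-1/2}(k/\nu)^{1/(d-1)}\big)\le\exp\big(-c\,\m\Lambda^{-1/2}n^{1/(d-1)}\big).
\]
This bounds $\sigma_{h,n}(\omega,\os)\le\sigma$. By the min-max principle, $\|u\|_{a,D_1}\le\sigma\|u\|_{a,\os}$ on a subspace of codimension at most $k-1$. Together with \eqref{eq:chi} for $\delta=\delta_0$, we get $\|\chi u\|_{a,\omega}\le(1+CC_1\sqrt\Lambda)\sigma\|u\|_{a,\os}$ on a subspace of codimension at most $k+C\nu\le n$. The min-max principle for \eqref{eq:evp} now gives \eqref{eq:main}.
\end{proof}

Combining this with Theorem~\ref{thm:ms} gives the global error bound.

\begin{corollary}
Let each pair $(\omega_i,\os_i)$ satisfy {\rm(G1)} or {\rm(G2)} with $\m_i\ge\m$, and let $n_i\ge n\ge C(1+\m^{1-d})$. Then
\[
\|u^e-u_h^G\|_a\le\|u^e-u_h^e\|_a+\sqrt{\kappa\kappa^{\ast}}\,(1+CC_1\sqrt\Lambda)\,e^{-c\,\m\,n^{1/(d-1)}/\sqrt\Lambda}\,\|u_h^e\|_a .
\]
\end{corollary}

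\begin{rem}
Suppose that $\Omega$ is divided into finitely many Lipschitz polytopes $\Omega_l$, resolved by the mesh, with $\alpha_lI\le A\le\Lambda\alpha_lI$ on $\Omega_l$. Then Theorem~\ref{thm:main} holds with this $\Lambda$, and with constants that depend on the partition but not on the $\alpha_l$. Indeed, \eqref{eq:elem} is an elementwise estimate, and in the proof of Lemma~\ref{lem:layer} one can apply Lemma~\ref{lem:poinc} and \eqref{eq:P} on each $\Omega_l$ separately.
\end{rem}

\subsection{Convergence of the worst-case widths}
From now on, $\omega\Subset\os$ are bounded Lipschitz domains, and $\os\Subset\Omega$ whenever a mesh is involved. Let $W(\os)$ be the space of $A$-harmonic functions in $H^1(\os)$, and define $\sigma_n(\omega,\os)$ by \eqref{eq:sigma} with $W(\os)$ in place of $W_h(\os)$. These are the singular values of a compact operator \cite{BL}. They do not decrease if $\omega$ is enlarged or $\os$ is shrunk. We set
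\[
\Sigma_n=\sup_A\sigma_n(\omega,\os),\qquad\Sigma_{h,n}=\sup_A\sigma_{h,n}(\omega,\os),
\]
where $A$ runs over all coefficients that satisfy \eqref{eq:ell} with $\beta/\alpha=\Lambda$.

If $\chi=1$ on an open set $\omega^\circ\subset\omega$, then
\begin{equation}\label{eq:sandwich}
\sigma_{h,n}(\omega^\circ,\os)\le\lambda_{h,n+1}^{-1/2}\le\big(1+C(\omega)C_1\sqrt\Lambda\big)\,\sigma_{h,n}(\omega,\os).
\end{equation}
Both inequalities follow from the min-max principle. For the first, add the constants to an optimal space in \eqref{eq:sigma}. For the second, impose $\int_\omega u=0$ and use the Poincar\'e inequality on $\omega$. The next theorem therefore transfers the results of Section~\ref{sec:5} to the discrete method, for all $h$ below a threshold that does not depend on the coefficient.

\begin{theorem}\label{thm:limit}
For each $n$, we have $\Sigma_{h,n}\to\Sigma_n$ as $h\to0$ along any uniformly shape-regular family of meshes that resolve $\os$.
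\end{theorem}
\begin{proof}
Fix $A$. As observed in \cite{MS}, the $a_{\os}$-orthogonal projection onto the FE space (modulo constants) maps $W(\os)$ into $W_h(\os)$ and converges strongly to the identity. Hence $\liminf\sigma_{h,n}\ge\sigma_n$, and so $\liminf\Sigma_{h,n}\ge\Sigma_n$.

Conversely, let $0<\sigma<\limsup\Sigma_{h,n}$. Along a sequence $h\to0$, choose coefficients $I\le A_h\le\Lambda I$ with $\sigma_{h,n}\ge\sigma$, and energy-orthonormal bases $u_h^1,\dots,u_h^n$ of optimal spaces, with mean zero on $\os$. Put $\bj_h^i=A_h\nabla u_h^i$. After passing to a subsequence, $u_h^i\to u^i$ weakly in $H^1(\os)$ and strongly in $L^2(\os)$, and $\bj_h^i\to\bj^i$ weakly in $L^2(\os)$.

Let $\psi\in C_c^\infty(\os)$. Testing with $I_h\psi$ shows that $\Div\bj^i=0$. Next we test with $I_h(\psi u_h^k)$ and use the superapproximation estimate $\|\nabla(\psi u_h-I_h(\psi u_h))\|_{L^2}\le C(\psi)h\|u_h\|_{H^1}$ \cite{NS}. This gives
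\begin{equation}\label{eq:divcurl}
\int\psi\,\bj_h^i\cdot\nabla u_h^k\ \longrightarrow\ -\int u^k\,\bj^i\cdot\nabla\psi=\int\psi\,\bj^i\cdot\nabla u^k .
\end{equation}
In particular, $\bj^i\cdot\nabla u^k=\bj^k\cdot\nabla u^i$ almost everywhere. For $y\in\R^n$, put $u_h=\sum y_iu_h^i$, and define $\bj_h$, $u$, $\bj$ likewise. Since $(A_h-I)(A_h-\Lambda I)\le0$, we have
\[
|\bj_h|^2+\Lambda|\nabla u_h|^2\le(1+\Lambda)\,\bj_h\cdot\nabla u_h .
\]
By \eqref{eq:divcurl} and weak lower semicontinuity, this passes to the limit, where it reads $|\bj-\frac{\Lambda+1}2\nabla u|\le\frac{\Lambda-1}2|\nabla u|$. At almost every $x$ it holds for all rational $y$, hence for all $y$.

Thus $\nabla u(x)\mapsto\bj(x)-\frac{\Lambda+1}2\nabla u(x)$ is a well-defined symmetric linear map from a subspace of $\R^d$ into $\R^d$, of norm at most $\frac{\Lambda-1}2$. By Krein's theorem \cite[\S125]{RN}, it extends to a symmetric matrix with the same norm bound. The extension of least Frobenius norm among these is unique and measurable in $x$. We obtain a coefficient $I\le A\le\Lambda I$ with $\bj^i=A\nabla u^i$, for which the $u^i$ are $A$-harmonic. Letting $\psi$ increase to $1_{\os}$ or decrease to $1_{\overline\omega}$ in \eqref{eq:divcurl} gives $\|u\|_{a,\os}\le|y|$ and $\|u\|_{a,\omega}\ge\sigma|y|$. Hence $\Sigma_n\ge\sigma$.
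\end{proof}

\section{Optimal constants}\label{sec:5}
The conformal modulus of the pair $(\omega,\os)$ is
\begin{equation}\label{eq:mod}
\Mod=\sup_\phi\Big(|\mathbb S^{d-1}|\Big/\int_{\os}|\nabla\phi|^d\Big)^{1/(d-1)},
\end{equation}
where $\phi:\os\to[0,1]$ is smooth, vanishes on $\omega$, and equals $1$ near $\partial\os$. For concentric balls $B_\rho\subset B_R$ it equals $\log(R/\rho)$. We write $r=|x|$ and $e_r=x/r$.

We begin with an example. For $A=e_r\otimes e_r+\Lambda^{-1}(I-e_r\otimes e_r)$, separation of variables gives
\begin{equation}\label{eq:radial}
\sigma_n(B_\rho,B_R)=(\rho/R)^{\gamma},\qquad\gamma^2=(d-2)^2/4+\ell(\ell+d-2)/\Lambda,
\end{equation}
where $\ell$ is the degree of the $n$-th nonconstant spherical harmonic.

\begin{rem}[Sharpness of Theorem~\ref{thm:main}]
The bi-Lipschitz map $x\mapsto x|x|/|x|_\infty$ takes concentric balls to concentric cubes and changes the contrast by at most a factor $C_d$. Hence, for $\Lambda\ge C_d$, $n\ge\Lambda$ and all $H<H^{\ast}$, \eqref{eq:radial} gives
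\[
\Sigma_n\ge\exp\big(-C\Lambda^{-1/2}n^{1/(d-1)}\log(H^{\ast}/H)\big)\quad\text{for the pair }(Q_H,Q_{H^{\ast}}).
\]
By Theorem~\ref{thm:limit}, the same holds for $\Sigma_{h,n}$ on fine meshes. By \eqref{eq:sandwich}, it also holds for $\sup_A\lambda_{h,n+1}^{-1/2}$ if $\chi=1$ on the concentric cube of side length $H^2/H^{\ast}$. So the exponent in \eqref{eq:main} is of optimal order in $n$, $\Lambda$ and $H^{\ast}/H$ simultaneously.
\end{rem}

\subsection{The worst-case widths in two dimensions}
\begin{theorem}\label{thm:2d}
Let $d=2$ and let $\omega$, $\os$ be simply connected. There are $c>0$ and $\Lambda_0\ge1$, depending only on $(\omega,\os)$, such that for all $n\ge1$ and $\Lambda\ge1$,
\[
c\,e^{-\lceil n/2\rceil\Mod/\sqrt\Lambda}\le\Sigma_n\le e^{-\lceil n/2\rceil\Mod/\sqrt\Lambda}.
\]
If $\Lambda\ge\Lambda_0$, a single coefficient attains the upper bound for all $n$. For concentric discs, $\Lambda_0=1$.
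\end{theorem}

In this subsection $K=\sqrt\Lambda$, and we scale $A$ so that $\alpha=1/K$ and $\beta=K$. There is a conformal map $\Phi_0$ of the ring $\os\setminus\overline\omega$ onto $\mathcal A=\{e^{-\Mod}<|z|<1\}$ under which $\partial\omega$ corresponds to the inner circle. We use the following classical facts \cite{AIM,LV}.
\begin{itemize}
\item[(Q1)] Let $f\in H^1_{\rm loc}$ be a nonconstant planar map on a domain, with $|Df|^2\le(K+K^{-1})\det Df$ in the Frobenius norm. Then $f$ is continuous, $\det Df>0$ almost everywhere, and the Beltrami coefficient $\mu=f_{\bar z}/f_z$ satisfies $|\mu|\le\frac{K-1}{K+1}$. If $\Psi$ is quasiconformal with the same Beltrami coefficient, then $f\circ\Psi^{-1}$ is holomorphic.
\item[(Q2)] Every measurable $\mu$ with this bound is the Beltrami coefficient of a unique $K$-quasiconformal map of the sphere fixing $0,1,\infty$. If such coefficients converge almost everywhere, then the maps and their inverses converge uniformly.
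\item[(Q3)] A $K$-quasiconformal map changes the modulus of a ring by at most a factor $K$.
\item[(Q4)] The Riemann map of the exterior of a Lipschitz Jordan domain extends to a quasiconformal map of the plane.
\end{itemize}
Each $A$-harmonic function is the real part of a holomorphic function in suitable coordinates. These coordinates depend on the function, so the Laurent coefficients are not linear functionals. They are odd and continuous, however, which is enough for the Borsuk--Ulam theorem.

\begin{proof}[Proof of Theorem~\ref{thm:2d}]
\emph{Upper bound.} It suffices to treat $n=2m-1$. Let $X\subset W(\os)$ have dimension $2m-1$ and contain no nonzero constant. For $u\in X$, let $v$ be the function of mean zero whose gradient is $A\nabla u$ rotated by $\pi/2$, and put $f_u=u+iv$. Then
\[
\det Df_u=A\nabla u\cdot\nabla u,\qquad|Df_u|^2=|\nabla u|^2+|A\nabla u|^2\le(K+K^{-1})\det Df_u .
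\]
For $u\ne0$, let $\mu_u$ be the Beltrami coefficient of $f_u\circ\Phi_0^{-1}$ on $\mathcal A$. Extend it to the plane by repeated reflection in the boundary circles, and let $\Psi_u$ be the map given by (Q2). By the symmetry of $\mu_u$, the map $\Psi_u$ conjugates each of the two reflections to an anticonformal involution that exchanges $0$ and $\infty$ and has fixed points. Such an involution is the reflection in a circle centered at $0$. Hence $\Phi_u=\Psi_u\circ\Phi_0$ maps the ring onto an annulus $\{\rho_u<|z|<1\}$, and $\rho_u\le e^{-\Mod/K}$ by (Q3). By (Q1), on this annulus
\[
F_u:=f_u\circ\Phi_u^{-1}=\sum_{k\in\mathbb Z}c_k(u)z^k .
\]
Since $\mu_{-u}=\mu_u$, each $c_k$ is odd. If $u_j\to u\ne0$ in the finite-dimensional space $X$, then $f_{u_j}\to f_u$ locally uniformly and $Df_{u_j}\to Df_u$ almost everywhere. As $\det Df_u>0$, also $\mu_{u_j}\to\mu_u$ almost everywhere. So $F_{u_j}\to F_u$ locally uniformly by (Q2), and each $c_k$ is continuous. The Borsuk--Ulam theorem, applied to $(c_1,\dots,c_{m-1})$ on the $(2m-2)$-dimensional unit sphere of $X$, gives $u\ne0$ with $c_1(u)=\dots=c_{m-1}(u)=0$.

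For $\rho_u<s<1$, let $D_s\supset\omega$ be the domain enclosed by the curve $\{|\Phi_u|=s\}$. By (Q1) and (Q2), $f_u=g\circ\Psi$ on all of $\os$, with $g$ holomorphic and $\Psi$ quasiconformal. The map $\Psi\circ\Phi_u^{-1}$ is conformal, so $\Psi(\partial D_s)$ is an analytic curve. A change of variables and Green's formula give
\[
\|u\|_{a,D_s}^2=\int_{\Psi(D_s)}|g'|^2=\frac1{2i}\oint_{|z|=s}\overline{F_u}\,dF_u=\pi\sum_{k\in\mathbb Z}k|c_k(u)|^2s^{2k}.
\]
The function $s\mapsto ks^{2(k-m)}$ is nondecreasing both for $k\le0$ and for $k\ge m$. Hence $s^{-2m}\|u\|_{a,D_s}^2$ is nondecreasing, and $\|u\|_{a,\omega}\le\rho_u^m\|u\|_{a,\os}\le e^{-m\Mod/K}\|u\|_{a,\os}$.

\emph{Lower bound.} Let $\psi$ map the exterior of $\omega$ conformally onto $\{|z|>e^{-\Mod}\}$. By Schwarz reflection, $\Phi_0\circ\psi^{-1}$ is an analytic diffeomorphism of the circle $|z|=e^{-\Mod}$. Extending it radially and using (Q4), we extend $\Phi_0$ to a $K_0$-quasiconformal map of $\os$ onto the unit disc. For concentric discs, $K_0=1$. Put $\Lambda_0=K_0^2$ and
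\[
\Phi=\Phi_0\max\{|\Phi_0|,e^{-\Mod}\}^{1/K-1},\qquad A_0=\det(D\Phi)\,(D\Phi^TD\Phi)^{-1}.
\]
The eigenvalues of $A_0$ lie in $[1/K,K]$ on the ring and in $[1/K_0,K_0]$ on $\omega$. The map $\Phi$ turns the $A_0$-energy into the Dirichlet energy, and takes $(\omega,\os)$ to the concentric discs of radii $e^{-\Mod/K}$ and $1$. The functions $\operatorname{Re}\Phi^k$ and $\operatorname{Im}\Phi^k$ therefore show that $\sigma_n\ge e^{-\lceil n/2\rceil\Mod/K}$ for $A_0$. This settles the case $\Lambda\ge\Lambda_0$.

If $\Lambda<\Lambda_0$, take $A=A_0$ on the ring and $A=I$ on $\omega$. For an $A_0$-harmonic $u_0$, let $u$ be the $A$-harmonic function with $w=u-u_0\in H^1_0(\os)$. Energy minimality gives $\|\nabla u\|_{L^2(\os)}\le C\|\nabla u_0\|_{L^2(\os)}$. The identity $\int_{\os}A_0\nabla w\cdot\nabla w=\int_\omega(A_0-A)\nabla u\cdot\nabla w$ gives $\|\nabla u_0\|_{L^2(\omega)}\le C\|\nabla u\|_{L^2(\omega)}$. Both constants depend only on $K_0$, so replacing $A_0$ by $A$ reduces $\sigma_n$ by at most a fixed factor.
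\end{proof}

\subsection{The upper bound in three dimensions}
\begin{theorem}\label{thm:3d}
Let $d=3$. There are numbers $\epsilon_n\to0$, depending only on $(\omega,\os)$, such that for all coefficients and all $n\ge1$,
\[
\sigma_n\le(\sigma_1\cdots\sigma_n)^{1/n}\le\exp\Big(-\Big(\frac23-\epsilon_n\Big)\Mod\sqrt{n/\Lambda}\Big).
\]
For concentric balls one can take $\epsilon_n=0$.
\end{theorem}
\begin{proof}
We adapt the level set argument of \cite{LW}. Assume $\sigma_n>0$, and let $u_1,\dots,u_n$ be the first $n$ singular vectors. For $\phi$ as in \eqref{eq:mod}, put $\cG(t)=\cG(\{\phi<t\})$. Since $\log\det\cG(t)$ is nondecreasing,
\begin{equation}\label{eq:logdet}
-2\sum_{j=1}^n\log\sigma_j\ge\int_0^1\operatorname{tr}\big(\cG(t)^{-1}\cG'(t)\big)\,dt .
\end{equation}
Put $w=|\nabla\phi|$, $\mathbf n=\nabla\phi/w$ and $g_i=A\nabla u_i\cdot\mathbf n$. We use Sard's theorem, the coarea formula, and test functions of the form $\zeta(\phi)$ and $\zeta(\phi)u_i$. They show that, for almost every $t$, the set $\Gamma_t=\{\phi=t\}$ is a smooth closed surface on which $w>0$, that $u_i\in H^1(\Gamma_t)$, and that
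\[
\int_{\Gamma_t}g_j=0,\qquad\cG_{ij}(t)=\int_{\Gamma_t}u_ig_j,\qquad\cG_{ij}'(t)=\int_{\Gamma_t}w^{-1}A\nabla u_i\cdot\nabla u_j .
\]
Fix such a $t$. Let $\nabla_\Gamma$ be the tangential gradient, and let $\mathcal L$ be the operator in $L^2(\Gamma_t,w\,dS)$ with quadratic form $\int_{\Gamma_t}w^{-1}|\nabla_\Gamma u|^2$. Denote its eigenvalues by $0=\mu_0(t)\le\mu_1(t)\le\cdots$, and the norm of this space by $\|\cdot\|_w$. The trace in \eqref{eq:logdet} is unchanged by adding constants to the $u_i$ and by changing the basis. We may thus assume that $\cG(t)=I$ and that $1,u_1,\dots,u_n$ are orthogonal in $L^2(\Gamma_t,w\,dS)$.

Split a vector $\xi$ as $\xi=s\mathbf n+\xi'$ with $A\xi'\cdot\mathbf n=0$. Then $\xi'$ has the same tangential part $\xi_\Gamma$ as $\xi$, so
\[
A\xi\cdot\xi=\frac{(A\xi\cdot\mathbf n)^2}{A\mathbf n\cdot\mathbf n}+A\xi'\cdot\xi'\ge\beta^{-1}(A\xi\cdot\mathbf n)^2+\alpha|\xi_\Gamma|^2 .
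\]
Moreover, $\int_{\Gamma_t}u_ig_i=1$ implies $\int_{\Gamma_t}w^{-1}g_i^2\ge\|u_i\|_w^{-2}$. With $e_i=u_i/\|u_i\|_w$, we get
\[
\cG_{ii}'(t)\ge\beta^{-1}\|u_i\|_w^{-2}+\alpha\|\mathcal L^{1/2}u_i\|_w^2\ge2\Lambda^{-1/2}\|\mathcal L^{1/2}e_i\|_w\ge2\Lambda^{-1/2}(\mathcal L^{1/2}e_i,e_i)_w .
\]
The $e_i$ are orthonormal and orthogonal to the constants. By Ky Fan's principle, the last inner products sum to at least $\sum_{j=1}^n\mu_j(t)^{1/2}$. Hence
\begin{equation}\label{eq:prod}
-\sum_{j=1}^n\log\sigma_j\ge\Lambda^{-1/2}\int_0^1\sum_{j=1}^n\mu_j(t)^{1/2}\,dt .
\end{equation}
The integral does not depend on $A$. Weyl's law gives $\mu_j(t)\sim4\pi j/S(t)$ with $S(t)=\int_{\Gamma_t}w^2$, and $\int_0^1S(t)\,dt=\int_{\os}|\nabla\phi|^3$. By Fatou's lemma and Jensen's inequality,
\[
\liminf_{n\to\infty}n^{-3/2}\int_0^1\sum_{j=1}^n\mu_j(t)^{1/2}dt\ge\frac23\int_0^1\Big(\frac{4\pi}{S(t)}\Big)^{1/2}dt\ge\frac23\Big(4\pi\Big/\int_{\os}|\nabla\phi|^3\Big)^{1/2}.
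\]
Taking the supremum over $\phi$ proves the first claim.

For balls $B_\rho\subset B_R$, the argument applies to $\phi=\Mod^{-1}\max\{0,\log(r/\rho)\}$. Then $\mu_j(t)=\Mod^2\ell(\ell+1)$ for $\ell^2\le j\le\ell^2+2\ell$. By concavity, the mean of $\sqrt x$ over any initial segment of $[\ell^2-1,\ell^2+2\ell]$ is at most $\sqrt{\ell(\ell+1)}$. Therefore $\sum_{j=1}^n\mu_j^{1/2}\ge\Mod\int_0^n\sqrt x\,dx=\frac23\Mod n^{3/2}$, and \eqref{eq:prod} completes the proof.
\end{proof}

\begin{rem}
The cubes of \cite{HMP} satisfy $\omega\subset B_{\sqrt d\rho}\subset B_{3\rho}\subset\os$. By Theorems~\ref{thm:2d} and~\ref{thm:3d}, the bound \eqref{eq:hmp} thus holds for all $n\ge0$, with $c_0$ replaced by $\frac12\log(3/\sqrt2)>0.376$ if $d=2$ and by $\frac13\log3>0.366$ if $d=3$.
\end{rem}

\subsection{Optimality of the constant $2/3$}
For concentric balls, \eqref{eq:radial} shows that Theorem~\ref{thm:3d} is asymptotically sharp for the geometric mean. For $\sigma_n$ itself that example has the constant $1$, and by analogy with Theorem~\ref{thm:2d} one might expect $1$ to be valid for all coefficients. This is false.

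\begin{theorem}\label{thm:3dlow}
Let $d=3$, $\Lambda>1$ and $b>2/3$. For every sufficiently large $n$ there is $c=c(n,\Lambda,b)>0$ such that, for all concentric balls $B_\rho\Subset B_R$,
\[
\Sigma_n\ge c\,(\rho/R)^{b\sqrt{n/\Lambda}} .
\]
\end{theorem}

We shall construct decaying solutions that pass in turn through the spherical harmonics of degree up to about $\sqrt n$. Each of them then decays at the average rate, which is $2/3$ of the largest one.

Choose $0<s<q$ with $1/\Lambda<q-s$, $q+s<1$ and $\frac23\sqrt{q+s}<b/\sqrt\Lambda$. With $\xi=(-x_2,x_1,0)/r$, define
\[
A^\pm=e_r\otimes e_r+q(I-e_r\otimes e_r)\pm s\,\xi\otimes\xi .
\]
A coefficient on $\R^3$ is called \emph{admissible} if its eigenvalues lie in $[q-s,\Lambda(q-s)]$ and its energy is invariant under $x_2\mapsto-x_2$. Both $A^+$ and $A^-$ are admissible, and they remain so after a small even perturbation of the radial eigenvalue $1$.

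Let $Y_j$ be the real orthonormal spherical harmonics. Each has a \emph{label} $(\ell,m)$ and a \emph{parity}: it is a multiple of $P_\ell^m(\cos\vartheta)\cos m\varphi$ with $0\le m\le\ell$ (even), or of $P_\ell^m(\cos\vartheta)\sin m\varphi$ with $1\le m\le\ell$ (odd). Since $\xi\cdot\nabla=r^{-1}\partial_\varphi$, the separated $A^\pm$-harmonic functions are
\[
u_j^\pm=r^{-1/2+\gamma_j^\pm}Y_j,\qquad v_j^\pm=r^{-1/2-\gamma_j^\pm}Y_j,\qquad\gamma_j^\pm=\big(\tfrac14+q\ell(\ell+1)\pm sm^2\big)^{1/2}.
\]
After a small change of $(q,s)$, we may assume the following for each sign.
\begin{itemize}
\item[(N)] The differences $\gamma_j-\gamma_i$, taken over ordered pairs of distinct labels, are pairwise distinct, and none of them is a sum $\gamma_k+\gamma_l$.
\end{itemize}
Indeed, (N) excludes countably many analytic relations in $(q,s)$, so it suffices to check that none holds identically. A difference and a sum disagree at $q=s=0$. Write $\gamma_i=(\frac14+\mu_i)^{1/2}$, where the linear form $\mu_i(q,s)$ determines the label. If $\gamma_1+\gamma_4\equiv\gamma_2+\gamma_3$, expansion at the origin gives $\mu_1+\mu_4=\mu_2+\mu_3$ and $\mu_1^2+\mu_4^2=\mu_2^2+\mu_3^2$. Then $\{\mu_1,\mu_4\}=\{\mu_2,\mu_3\}$, and the relation is trivial.

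Fix integers $\ell_1\ge\ell_0>1+2q/s$, and let $\cI$ be the set of indices with $\ell_0\le\ell\le\ell_1$. Let $\cJ\supset\cI$ be the set of indices with $1\le\ell\le\ell_2$. Here $\ell_2$ is so large that $\gamma_j^\pm\ge1+\gamma_i^\pm$ whenever $i\in\cI$ and $j$ has degree greater than $\ell_2$. Constants may now depend on all these choices. All $\cI\times\cI$ matrices below have zero entries between indices of opposite parity. We write $\dot H^1$ for the completion of $C_c^\infty(\R^3)$ in the norm $\|\nabla\cdot\|_{L^2}$.

Let $0<\epsilon<1/2$. A \emph{configuration} consists of an admissible coefficient $A$, a sign $\varsigma$, sources $f_i\in L^2(\R^3)$ for $i\in\cI$, and an invertible matrix $G$, with the following properties. Each $f_i$ has mean zero and the parity of $Y_i$. Outside $B_\epsilon$ we have $A=A^\varsigma$ and $f_i=0$. Finally, the solutions $z_i\in\dot H^1$ of $-\Div(A\nabla z_i)=f_i$ satisfy
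\begin{equation}\label{eq:conf}
z_i=\sum_{j\in\cI}G_{ji}\tilde z_j,\qquad\|\nabla(\tilde z_j-v_j^\varsigma)\|_{L^2(r>1/2)}\le\epsilon .
\end{equation}
A \emph{move of length $T$} changes $A$ in $\{r>1/2\}$, keeping the sources, and then rescales the coefficient, the sources and the new solutions to $A(e^Tx)$, $e^{5T/2}f_i(e^Tx)$ and $e^{T/2}z_i(e^Tx)$. This rescaling preserves energy and multiplies $v_j^\pm$ by $e^{-T\gamma_j^\pm}$.

\begin{lemma}\label{lem:move}
There are $\eta,C>0$ such that, for each sufficiently small $\epsilon$, the following holds with some $T_0$. Let a configuration, a sign $\varsigma'$, and a matrix $U$ with unit diagonal and off-diagonal entries in $[-\eta,\eta]$ be given. Then there is a diagonal matrix $\Delta$ with entries in $[1/C,C]$ such that, for every $T\ge T_0$, a move of length $T$ leads to a configuration with sign $\varsigma'$ and matrix
\[
\diag\big(e^{-T\gamma_i^{\varsigma'}}\big)\,\Delta\,U\,G .
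\]
\end{lemma}
\begin{proof}
Unprimed $\gamma_j,u_j,v_j$ refer to $\varsigma$, and primed ones to $\varsigma'$. For a small bounded even function $\theta$ supported in $\{1/2\le r\le1\}$, let $A_\theta$ equal $A^\varsigma+\theta\,e_r\otimes e_r$ for $r<1$ and $A^{\varsigma'}$ for $r>1$.

\emph{Step 1: a model problem.} For $i\in\cI$, let $w_i^\theta\in\dot H^1$ solve
\begin{equation}\label{eq:model}
\int A_\theta\nabla w_i^\theta\cdot\nabla\psi=-\int(A_\theta-A^\varsigma)\nabla v_i\cdot\nabla\psi\quad\forall\psi\in\dot H^1 .
\end{equation}
Put $y_i^\theta=v_i+w_i^\theta$ and $t_{ji}(\theta)=\int_{r=1}y_i^\theta Y_j$. For $\theta=0$, matching values and fluxes at $r=1$ gives $y_i^0=v_i+\frac{\gamma_i-\gamma_i'}{\gamma_i+\gamma_i'}u_i$ in $B_1$. Thus $t_{ii}(0)=2\gamma_i/(\gamma_i+\gamma_i')>0$, and $t_{ji}(0)=0$ for $j\ne i$.

Let $\psi_j$ equal $u_j$ in $B_1$ and $v_j'$ outside. It satisfies $\int A_0\nabla\psi_j\cdot\nabla w=(\gamma_j+\gamma_j')\int_{r=1}wY_j$ for all $w\in\dot H^1$. We test \eqref{eq:model} with $\psi_j$, for $\theta$ and for $0$, and subtract:
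\[
(\gamma_j+\gamma_j')\big(t_{ji}(\theta)-t_{ji}(0)\big)=-\int\theta\,\partial_ry_i^\theta\,\partial_ru_j=-\int\theta\,h_{ji}+O(\|\theta\|_{L^\infty}^2),
\]
where
\[
h_{ji}=\partial_ry_i^0\,\partial_ru_j=\big(c_{ji}r^{\gamma_j-\gamma_i-3}+c_{ji}'r^{\gamma_j+\gamma_i-3}\big)Y_iY_j,\qquad c_{ji}=-(\gamma_i+\tfrac12)(\gamma_j-\tfrac12).
\]
Let $\mathcal P$ be the set of pairs $(j,i)\in\cJ\times\cI$ with $j\ne i$ and equal parity. For these pairs $c_{ji}\ne0$, and the $h_{ji}$ are linearly independent on the shell $\{1/2<r<1\}$. Indeed, by (N) the power $r^{\gamma_j-\gamma_i-3}$ occurs for at most one even and one odd pair. The odd product $Y_iY_j$ vanishes on the meridian $\varphi=0$, while the even one does not.

We let $\theta$ range over the span $\Theta$ of these $h_{ji}$, restricted to the shell. Define $\Xi(\theta)\in\R^{\mathcal P}$ by $\Xi_{ji}=t_{ji}/t_{jj}$ if $j\in\cI$ and $\Xi_{ji}=t_{ji}$ otherwise. Then $\Xi(0)=0$, and the derivative $L=D\Xi(0)$ is invertible. Choose a closed ball $\mathcal B\subset\Theta$ about $0$ on which $A_\theta$ is admissible, $t_{ii}\in[2/C,C/2]$, and $\theta-L^{-1}\Xi(\theta)\in\frac12\mathcal B$. Then choose $\eta\le1/(2|\cI|)$ such that $L^{-1}[-2\eta,2\eta]^{\mathcal P}\subset\frac12\mathcal B$.

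\emph{Step 2: exact tuning.} For $\theta\in\mathcal B$, let $\tilde A$ equal $A$ in $B_{1/2}$ and $A_\theta$ outside. This changes $\tilde z_i$ into $\tilde z_i+\tilde w_i^\theta$, where $\tilde w_i^\theta$ solves \eqref{eq:model} with $\tilde A$ on the left and with $\tilde z_i$ in place of $v_i$. Consequently,
\[
\int\tilde A\nabla(\tilde w_i^\theta-w_i^\theta)\cdot\nabla\psi=-\int(A_\theta-A^\varsigma)\nabla(\tilde z_i-v_i)\cdot\nabla\psi+\int_{B_\epsilon}(A^\varsigma-A)\nabla w_i^\theta\cdot\nabla\psi .
\]
The function $w_i^\theta$ is $A^\varsigma$-harmonic in $B_{1/2}$. Expanding it in the $u_j$ and using $\gamma_j\ge1/2$ gives $\|\nabla w_i^\theta\|_{L^2(B_\epsilon)}\le C\sqrt\epsilon$. With \eqref{eq:conf}, we find $\|\nabla(\tilde w_i^\theta-w_i^\theta)\|_{L^2}\le C\sqrt\epsilon$.

For $j\in\cJ$, the numbers $\tilde t_{ji}(\theta)=\int_{r=1}(\tilde z_i+\tilde w_i^\theta)Y_j$ are therefore within $C\sqrt\epsilon$ of $t_{ji}(\theta)$, and they are continuous in $\theta$. For small $\epsilon$, the map $\tilde\Xi$ formed from them satisfies $|\tilde\Xi-\Xi|_\infty\le\eta$ on $\mathcal B$, and $\tilde t_{ii}\in[1/C,C]$. Define $\hat U\in\R^{\mathcal P}$ by $\hat U_{ji}=U_{ji}$ if $j\in\cI$ and $\hat U_{ji}=0$ otherwise. Then $\theta\mapsto\theta-L^{-1}(\tilde\Xi(\theta)-\hat U)$ maps $\mathcal B$ into itself. Brouwer's theorem gives $\theta$ with $\tilde\Xi(\theta)=\hat U$, and we put $\Delta=\diag(\tilde t_{ii}(\theta))$.

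\emph{Step 3: rescaling.} Expand $\tilde z_i+\tilde w_i^\theta$ in the $v_j'$ for $r>1$. Terms of the opposite parity are absent by symmetry. The term of degree $0$ is absent because the sources have mean zero. Since $(\Delta U)^{-1}$ is bounded, we may write
\[
\tilde z_i+\tilde w_i^\theta=\sum_{j\in\cI}(\Delta U)_{ji}\hat z_j,\qquad\hat z_j=v_j'+\zeta_j\quad\text{for }r>1,
\]
where $\zeta_j$ contains only degrees greater than $\ell_2$ and $\|\nabla\zeta_j\|_{L^2(r>1)}\le C$. By the choice of $\ell_2$, $\|\nabla\zeta_j\|_{L^2(r>e^T/2)}\le Ce^{-T(\gamma_j'+1)}$ for $T\ge1$. Hence the functions $e^{T\gamma_j'}e^{T/2}\hat z_j(e^Tx)$ satisfy the inequality in \eqref{eq:conf} as soon as $Ce^{-T}\le\epsilon$. The rescaled coefficient equals $A^{\varsigma'}$, and the rescaled sources vanish, outside $B_{e^{-T}}$. This gives the required configuration for $T\ge T_0$.
\end{proof}

We fix $\epsilon$ so small that Lemma~\ref{lem:move} applies and that \eqref{eq:conf} implies
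\begin{equation}\label{eq:indep}
\Big\|\nabla\sum_iy_iz_i\Big\|_{L^2(r>1)}\ge c\,|Gy|\quad\forall y\in\R^{\cI}.
\end{equation}
A matrix is \emph{monomial} if it is the product of an invertible diagonal matrix and a permutation matrix.

\begin{lemma}\label{lem:perm}
Let $\pi$ be a permutation of $\cI$ that preserves parity. From any configuration, a bounded number of moves of bounded length multiply $G$ on the left by a monomial matrix with permutation $\pi$ and with bounded inverse. The bounds do not depend on the configuration.
\end{lemma}
\begin{proof}
Call two indices $i,j\in\cI$ of equal parity \emph{adjacent} if $\gamma_i^+-\gamma_j^+$ and $\gamma_i^--\gamma_j^-$ have opposite signs. This holds for labels $(\ell,m)$ and $(\ell,m')$ with $m\ne m'$. It also holds for $(\ell,\ell)$ and $(\ell+1,1)$, because $s(\ell^2-1)>2q(\ell+1)$ for $\ell\ge\ell_0$. Each parity class is thus connected, and it suffices to transpose two adjacent indices $i,j$.

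Call a $2\times2$ matrix \emph{attainable} if, from any configuration, a bounded number of moves of bounded length multiply $G$ by a matrix that acts as a positive multiple of it on the coordinates $i,j$ and diagonally on the others. Products of attainable matrices are attainable. Let $U$ be the identity, or a shear in these two coordinates with off-diagonal entry $\pm\eta$. Make a move with matrix $U$, sign $+$ and length $T_1$, and then a move with matrix $I$, sign $-$ and length $T_2$. This multiplies $G$ by $DU$, where $D$ is positive and diagonal, and
\[
\log(D_{ii}/D_{jj})=-T_1(\gamma_i^+-\gamma_j^+)-T_2(\gamma_i^--\gamma_j^-)+O(1).
\]
The last term is uniformly bounded and does not depend on $T_2$. Given $\tau>0$, fix $T_1$ large. By adjacency, some bounded $T_2\ge T_0$ then gives $D_{ii}/D_{jj}=\tau$. So $\diag(\tau,1)U$ is attainable for every $\tau>0$. Conjugating the small shears by $\diag(\tau,1)$, we see that every upper or lower shear is attainable. Hence so is
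\[
\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-1&1\end{pmatrix}\begin{pmatrix}1&1\\0&1\end{pmatrix}=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The inverse of the total factor is bounded, because this is true of each move of bounded length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3dlow}]
By scaling we may take $\rho=1$. Let $\zeta$ be a smooth radial cutoff that vanishes near $0$ and equals $1$ outside $B_{\epsilon/2}$. Then $A=A^+$, $f_i=-\Div(A^+\nabla(\zeta v_i^+))$ and $G=I$ form a configuration. Let $\pi$ permute each of the two parity classes of $\cI$ cyclically. Let $Q$ be the product of the sizes of the classes, and put $T=\max\{T_0,Q^{-1}\log R\}$.

We repeat the following $Q$ times: one move with matrix $I$, sign $+$ and length $T$, followed by the moves of Lemma~\ref{lem:perm}. At the end, $G$ is monomial. During the $Q$ moves of length $T$, the nonzero entry of each column occupies every row of its parity class equally often. Let $\bar\gamma$ be the larger of the two means of $\gamma_i^+$ over the parity classes. Then
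\[
|Gy|\ge ce^{-QT\bar\gamma}|y|\ge cR^{-\bar\gamma}|y|,
\]
with constants independent of $R$. The total length of all moves is at least $\log R$. Undoing the rescalings and using \eqref{eq:indep}, we obtain an admissible coefficient $A$ for which the solution $z$ with the original source $f=\sum y_if_i$ satisfies
\[
\|z\|_{a,\R^3\setminus B_R}\ge cR^{-\bar\gamma}|y| .
\]
Let $u\in\dot H^1$ equal $z$ outside $B_R$ and be $A$-harmonic in $B_R$. Since $z-u\in H_0^1(B_R)$, and since $f$ has mean zero and is supported in $B_1$,
\[
\|u\|_{a,B_R}\|z\|_{a,\R^3\setminus B_R}\le\|u\|_{a,\R^3}^2=a_{\R^3}(z,u)=\int fu\le C|y|\,\|u\|_{a,B_1}.
\]
For $y\ne0$, this shows that $\|u\|_{a,B_1}>0$ and that $\|u\|_{a,B_1}\ge cR^{-\bar\gamma}\|u\|_{a,B_R}$. As $u$ depends linearly on $y$, we conclude that $\sigma_{|\cI|}(B_1,B_R)\ge cR^{-\bar\gamma}$.

Given $n$, let $\ell_1$ be the least integer with $|\cI|=(\ell_1+1)^2-\ell_0^2\ge n$, so that $\ell_1\sim\sqrt n$. Each parity class contains $\ell$ or $\ell+1$ indices of degree $\ell$, and these satisfy $\gamma_i^+\le\sqrt{q+s}\,\ell+1$. Hence $\bar\gamma\le(\frac23+o(1))\sqrt{(q+s)n}$, which is at most $b\sqrt{n/\Lambda}$ for large $n$.
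\end{proof}

\section{Conclusions}\label{sec:6}
The local errors of the fully discrete MS-GFEM decay with the optimal exponent $1/(d-1)$ on every shape-regular mesh, and the exponent has the optimal dependence on the contrast and on the oversampling ratio. As $h\to0$, the worst-case widths converge to those of the continuous problem. In two dimensions, these are determined by the conformal modulus and the contrast. In three dimensions, the best constant that is uniform in the oversampling ratio is $2/3$.

Some questions are not settled here. The coefficients in Theorem~\ref{thm:3dlow} need an oversampling ratio that is large depending on $n$. For a fixed pair of balls in three dimensions, we have shown only that the limit points of $-\Mod^{-1}\sqrt{\Lambda/n}\,\log\Sigma_n$ as $n\to\infty$ lie in $[2/3,1]$. Furthermore, Theorem~\ref{thm:limit} gives no rate in $h$, and the constants in Theorem~\ref{thm:main} depend on the polynomial degree.

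\end{document}
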